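\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation and Terminology}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
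\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\rto}{\dashrightarrow}

\begin{document}

\title[Kawaguchi-Silverman conjecture]
{Kawaguchi-Silverman conjecture for fibrewise polarized rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Vojta's inequality with empty boundary, two proofs of which were announced in December 2026, we prove the Kawaguchi-Silverman conjecture (KSC) for a large class of rational skew products, with base and fibre of any dimension.
The map is polarized on the generic fibre and may degenerate arbitrarily elsewhere; the base map is cohomologically hyperbolic of smaller dynamical degree; and the orbit is Zariski dense with generic projection to the base.
The only case left out is that of a monomial pencil over a base map which is not quasi-finite in codimension one.
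In particular, KSC lifts from any cohomologically hyperbolic \'etale endomorphism to all its fibrewise polarized extensions.
The main tool is an unconditional lower bound for the relative canonical divisor in terms of the moduli of the fibre dynamics, uniform under base change and iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $k=\overline{\Q}\subset\C$.
Let $f:X\rto X$ be a dominant rational self-map of a projective variety of dimension $d$, and $H$ an ample divisor with a Weil height $h_H\ge1$.
The {\it dynamical degrees} of $f$, and the {\it arithmetic degree} of a point $x$ whose forward orbit is well defined, are
$$\lambda_i(f):=\lim_{n\to\infty}\big(((f^n)^*H)^i\cdot H^{d-i}\big)^{1/n},\qquad
\alpha_f(x):=\lim_{n\to\infty}h_H(f^n(x))^{1/n},$$
where intersections are taken on the graph of $f^n$. Put $\delta_f:=\lambda_1(f)$.

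\begin{conjecture}[KSC, \cite{KS}]
If the orbit of $x$ is well defined and Zariski dense, then $\alpha_f(x)$ exists and equals $\delta_f$.
\end{conjecture}

A sequence of points is {\it generic} if each proper closed subset contains only finitely many of its terms.
The map $f$ is {\it cohomologically hyperbolic} if one $\lambda_p(f)$ is larger than all the others.

\begin{remark}
The results closest to ours are the following.
\begin{itemize}
\item[(i)] Meng and Zhang \cite{MZ} proved KSC for surjective endomorphisms of projective surfaces. For $\Q$-factorial klt varieties with an int-amplified endomorphism they reduced it to a case of totally invariant ramification, later treated in \cite{MY} and \cite{MZh}.
\item[(ii)] KSC holds for surjective endomorphisms of Mori dream spaces \cite{Mat2}.
\item[(iii)] Among rational maps, it holds for monomial maps and regular affine automorphisms (\cite{Sil}, \cite{KS14}), for generic orbits when $\lambda_1>\lambda_2$ \cite{MW}, and on surfaces when $\lambda_1>\lambda_2$ or $\lambda_2=\lambda_1^2$ \cite{Xie}.
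\item[(iv)] For a surjective endomorphism, the arithmetic degree of a dense orbit is one of the ratios $\lambda_i/\lambda_{i-1}$ \cite{SXY}. The difficulty is to exclude the smaller ratios.
\end{itemize}
\end{remark}

The central case in \cite{MZ} is an equivariant fibration whose base has smaller dynamical degree than its total space.
We study this case for rational maps.
The fibre dynamics now degenerates along a Zariski dense union of divisors of the base in general, and neither an equivariant minimal model program nor a Cartier eigen-divisor is available.

\begin{definition}\label{def-fp}
Let $\pi:X\to B$ be a surjective morphism of projective varieties whose generic fibre is geometrically integral of dimension $r\ge1$.
Let $f:X\rto X$ and $g:B\rto B$ be dominant with $\pi\circ f=g\circ\pi$, and let $q\ge2$ be an integer.
We call $f$ {\it fibrewise $q$-polarized over $g$} if there are a line bundle $L$ on $X$ and a dense open $U\subseteq B$ such that $\pi^{-1}(U)$ is normal and, on $\pi^{-1}(U)$, the map $f$ is regular, $L$ is $\pi$-ample and $f^*L\cong L^{\otimes q}$.

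We say that $f$ has a {\it monomial pencil} if some $g^s$ ($s\ge1$) lifts to a finite cover $B'$ of $B$, and the induced lift of $f^s$ to $X\times_BB'$ satisfies
$$(f^s)^*u=\varphi\, u^{q^s}\quad\text{for some }\varphi\in k(B')^*,\ u\in k(X\times_BB')\setminus k(B').$$
\end{definition}

The divisor of such a $u$ on the geometric generic fibre is totally invariant and has at least two components.
So a monomial pencil is a very special feature, akin to the totally invariant ramification of \cite{MZ}.

We call $g$ {\it quasi-finite in codimension one} if there is a set $\cD$ of divisorial valuations of $k(B)$ with $g_*\cD\subseteq\cD$, which differs by a finite set from the set of prime divisors of a normal projective model.
Examples are surjective endomorphisms of projective varieties, quasi-finite endomorphisms of quasi-projective varieties, and pseudo-automorphisms.

Our Diophantine input is the case of empty boundary of Vojta's conjecture \cite{Voj}.

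\par\vskip 1pc
{\bf Hypothesis (V).}
Let $Y$ be a smooth projective geometrically integral variety over a number field $K$, $A$ an ample divisor and $\varepsilon>0$.
Then $h_{K_Y}\le\varepsilon h_A+O(1)$ on the $K$-points outside some proper closed subset of $Y$.
\par\vskip 1pc

Proofs of (V) were announced in December 2026 by OpenAI \cite[Theorem A]{OAI} and by Alp\"oge with a collaborator.
We have not verified them, and so we keep (V) as an explicit hypothesis.
The main result is as follows.

\begin{theorem}\label{main}
Assume {\rm(V)}.
Let $f$ be fibrewise $q$-polarized over a cohomologically hyperbolic map $g$ with $\delta_g<q$.
Suppose that $g$ is quasi-finite in codimension one, or that $f$ has no monomial pencil.
Let $x$ have a well defined Zariski dense orbit whose projection to $B$ is generic.
Then $h_H(f^n(x))/q^n$ stays between two positive constants.
In particular, $\alpha_f(x)=\delta_f=q$.
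\end{theorem}

If $\delta_g\ge q$, then $\delta_f=\delta_g$ and the equality for $g$ gives that for $f$ at once.
When $\dim(B)>0$, the maps of Theorem \ref{main} have $\lambda_2(f)\ge q\delta_g>\lambda_1(f)$, so they lie outside the range of \cite{MW}.
The genericity condition disappears whenever $g$ satisfies the dynamical Mordell-Lang conjecture.

\begin{corollary}\label{cor-etale}
Assume {\rm(V)}.
Let $g$ be cohomologically hyperbolic, and suppose that $B$ is a curve or that $g$ restricts to an \'etale endomorphism of a smooth dense open subset of $B$.
Let $f$ be fibrewise $q$-polarized over $g$.
If $q>\delta_g$, or if KSC holds for $g$, then KSC holds for $f$.
\end{corollary}

Thus (V) gives KSC for every fibrewise polarized map over a H\'enon map, or over a monomial map having no eigenvalue of modulus one.
The next corollary is a relative form of (ii); it applies, for instance, when the generic fibre is a Fano manifold.

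\begin{corollary}\label{cor-mds}
Assume {\rm(V)}.
Let $\pi,f,g$ be as in the first two sentences of Definition \ref{def-fp}, with $g$ cohomologically hyperbolic and quasi-finite in codimension one, and $\delta_f>\delta_g$.
Suppose that the generic fibre $X_\eta$ is normal, $f$ is regular on $X_\eta$, $\Pic(X_\eta)_\Q=\operatorname{NS}(X_\eta)_\Q$, and the nef cone of $X_\eta$ is generated by finitely many semi-ample classes.
Then $\alpha_f(x)=\delta_f$ for every Zariski dense orbit with generic projection to $B$.
\end{corollary}

\begin{corollary}\label{cor-tri}
Assume {\rm(V)}.
Let $f=(f_1(t_1),f_2(t_1,t_2),\dots,f_N(t_1,\dots,t_N))$ be a rational self-map of $(\PP^1)^N$, where $f_i$ has degree $q_i\ge2$ in $t_i$.
For $i\ge3$, suppose that $f_i$ has at most one totally ramified point as a function of $t_i$.
Then every generic orbit has arithmetic degree $\delta_f=\max q_i$.
If $q_1<\dots<q_N$, then every Zariski dense orbit is generic, and KSC holds for $f$.
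\end{corollary}

The geometric heart of the paper does not use (V).
A {\it moduli function of level $\ell$} is a rational function on $B$ whose value at a general $b$ depends only on the isomorphism class of the chain of polarized varieties $X_b\to X_{g(b)}\to\dots\to X_{g^\ell(b)}$; see Section \ref{sec-mod}.

\begin{theorem}\label{main-pos}
Let $f$ be fibrewise $q$-polarized, with $L$ very ample on $X$, and let $\psi$ be a moduli function of level $\ell$.
There are integers $c_1,c_2>0$ with the following property.
Let $m\ge\ell$, and let $\tau:S\rto B$ be a dominant map from a smooth projective variety.
Let $Y$ be a smooth projective model of the main component of $X\times_BS$ on which the projections $p:Y\to S$, $u:Y\to X$ and the maps $f^m\circ u$, $\psi\circ\pi\circ u$ are regular.
Then
$$c_1K_{Y/S}+\frac{c_2}{q^m}(f^m\circ u)^*L-(\psi\circ\pi\circ u)^*\cO_{\PP^1}(1)$$
is pseudo-effective.
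\end{theorem}

The point is that $c_1$ and $c_2$ depend on neither $\tau$ nor $m$.
Suppose that the heights of an orbit grow more slowly than $q^n$, and take $\tau=g^j$.
Then (V) controls the first term and a large $m$ makes the second negligible.
So the moduli at time $n+j$ are bounded by a fixed multiple of the height of the base point at time $n$, however large $j$ is.
After passing to a quotient on which the moduli determine the base point, this contradicts hyperbolicity.

\begin{remark}[{\bf Sources of the ideas}]
Lower bounds for $K_{Y/S}$ in terms of variation go back to Viehweg \cite{Vie}.
Our metric rests on Berndtsson's theorem \cite{Ber} and is extended in the spirit of Berndtsson-P\u{a}un \cite{BP}.
Such positivity was combined with Diophantine conjectures by Caporaso, Harris and Mazur \cite{CHM}, and Looper \cite{Loo} used a form of Vojta's conjecture to control small points of polynomials.
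Lemma \ref{lem-growth} follows \cite{MW} and \cite{Xie}, and the multiple fibres in Section \ref{sec-mon} are those of Campana's orbifold base \cite{Cam}.
\end{remark}

We do not prove KSC for all surjective endomorphisms of projective varieties, the form stated in \cite{MZ}; in particular we obtain nothing for automorphisms.
Within our setting, the following is left open.

\begin{question}
Does Theorem \ref{main} hold when $g$ is not cohomologically hyperbolic?
Does it hold for $(b,y)\mapsto(g(b),\varphi(b)y^q)$ when $g$ is not quasi-finite in codimension one?
\end{question}

\section{Preliminaries}

\begin{notation*}
For a projective variety $X$, we denote by $h_X\ge1$ an ample height; $h$ is the usual height on projective space.
The identity of a point counts as cohomologically hyperbolic and quasi-finite in codimension one, with $\delta=1$.
We use the following standard facts.
\begin{itemize}
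\item If $\rho:X\rto X'$ is a rational map, then $h_{X'}\circ\rho\le Ch_X$ on its domain. If $\rho$ is generically finite onto its image, then $h_X\le Ch_{X'}\circ\rho$ on a dense open set.
\item If $D$ is pseudo-effective and $\varepsilon>0$, then $h_D\ge-\varepsilon h_X+O(1)$ on a dense open set. If $\rho$ is given by sections of $D$, then $h\circ\rho\le h_D+O(1)$ on a dense open set.
\item (\cite{Mat1}; see \cite{JSXZ} for singular varieties) If $\beta>\delta_g$, there is $C$ such that
\begin{equation}\label{eq-up}
h_B(g^n(b))\le C\beta^nh_B(b)
\end{equation}
for all $n\ge0$ and all $b$ with well defined orbit.
\item (\cite{DN}) For a semi-conjugacy $\pi$ from $f$ to $g$, we have $\lambda_p(f)=\max_i\lambda_i(g)\lambda_{p-i}(f|\pi)$, where $\lambda_\bullet(f|\pi)$ are the relative dynamical degrees. Moreover $\delta_g\le\delta_f$, and $g$ is cohomologically hyperbolic if $f$ is. In Definition \ref{def-fp} we have $\lambda_i(f|\pi)=q^i$, so $\delta_f=\max\{q,\delta_g\}$.
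\end{itemize}
\end{notation*}

Put $\sigma:=g^*:k(B)\to k(B)$.
Up to birational changes which are isomorphisms over a dense open subset of $B$, a fibrewise $q$-polarized map is the same as a normal, geometrically integral, polarized variety $(X_\eta,L)$ of positive dimension over $k(B)$, with a finite morphism $f:X_\eta\to X_\eta^\sigma$ such that $f^*L^\sigma\cong L^{\otimes q}$.
We may replace $L$ by a power, take the closure of $X_\eta$ in $\PP^N\times B$, twist by an ample bundle of $B$ and shrink $U$.
So we shall assume that $B$ is smooth, $L$ is very ample on $X$, $h_X=h_L$, and $g$ is regular on $U$.

\begin{definition}
An {\it admissible orbit} is a Zariski dense sequence $(x_n)_{n\ge n_0}$ in $\pi^{-1}(U)$ with $x_{n+1}=f(x_n)$, such that $b_n:=\pi(x_n)$ is generic.
It is {\it slow} if $\liminf q^{-n}h_X(x_n)=0$.
\end{definition}

An admissible orbit is defined over one number field.
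We freely discard finitely many terms; both notions are then unaffected by the changes of model above.

\begin{lemma}[cf.~\cite{CS}]\label{lem-can}
Suppose $\delta_g<q$, and let $(x_n)$ be admissible.
Then $q^{-n}h_X(x_n)$ converges.
If $(x_n)$ is slow, then $h_X(x_n)\le Ch_B(b_n)$ for some $C$ and all $n$.
\end{lemma}

\begin{proof}
On the normalized graph of $f$, the class $f^*L-qL$ is represented by a Cartier divisor $V$ supported over $B\setminus U$.
Choose an effective divisor $A$ on $B$ whose pullback dominates $\pm V$.
As $b_n\notin A$ for large $n$, we get $|h_X(x_{n+1})-qh_X(x_n)|\le Ch_B(b_n)$.
Take $\delta_g<\beta<q$ in \eqref{eq-up}.
Summing a geometric series shows that the limit $\hat h$ exists and that $|q^n\hat h-h_X(x_n)|\le C'h_B(b_n)$.
\end{proof}

\begin{lemma}\label{lem-growth}
Let $g$ be cohomologically hyperbolic, $d:=\dim(B)\ge1$, and $(b_n)$ a generic orbit.
For every $C>0$ there is $j\geq 1$ such that $h_B(b_{n+j})>Ch_B(b_n)$ for all large $n$.
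\end{lemma}

\begin{proof}
Let $h_B=h_H$. Put $H_i:=(g^i)^*H$, viewed as nef divisors on a common resolution, and $\deg_a(g^m):=H_m^a\cdot H_0^{d-a}$.
By \cite[Theorem 3.5]{JL}, nef classes satisfy
$$(N^d)(A_1\cdots A_d)\le C_d\,(A_1\cdots A_a\cdot N^{d-a})(N^a\cdot A_{a+1}\cdots A_d).$$
Taking $N=H_m$ and using the projection formula, we obtain
$$H_{2m}^a\cdot H_m\cdot H_0^{d-1-a}\le C_d\deg_a(g^m)\deg_{a+1}(g^m).$$
Let $\lambda_p$ be the largest dynamical degree.
Then $(H_{2m}+H_0)^d\ge\deg_p(g^{2m})$ and $\lambda_a\lambda_{a+1}<\lambda_p^2$ for all $a$.
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, $H_{2m}+H_0-4H_m$ is big for some large $m$.

By Northcott's theorem, $v_n:=h_B(b_n)\to\infty$.
Hence $v_{n+2m}+v_n\ge3v_{n+m}$ for large $n$.
Each residue class modulo $m$ contains arbitrarily large $n$ with $v_{n+m}\ge v_n$, and then $v_{n+2m}\ge2v_{n+m}$.
By induction $v_{n+m}\ge2v_n$ for all large $n$, and the lemma follows.
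\end{proof}

A {\it factor} of $f$ is a fibrewise $q$-polarized $f':X'\rto X'$ over $g':B'\rto B'$, with compatible equivariant dominant maps $\rho:X\rto X'$ and $B\rto B'$, such that a general fibre of $\pi$ dominates the corresponding fibre of $X'\to B'$.
A factor of a factor is a factor.

\begin{lemma}\label{lem-factor}
If $\delta_g<q$ and $f$ has a slow admissible orbit, then so does every factor.
\end{lemma}

\begin{proof}
The images of the $b_n$ are eventually defined and form a generic orbit of $g'$.
Choose a large $n_0$ such that $\rho$ is regular at $x_{n_0}$.
Then $x_n':=(f')^{n-n_0}(\rho(x_{n_0}))$ is defined for all $n\ge n_0$, and $x_n'=\rho(x_n)$ whenever $\rho$ is regular at $x_n$.
Those terms are Zariski dense and have height $O(h_X(x_n))=o(q^n)$.
\end{proof}

\section{Moduli of Chains and Reduction to Maximal Variation}\label{sec-mod}

In this section we remove the directions of the base along which the fibre dynamics does not vary.

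\begin{lemma}\label{lem-ros}
Let a connected algebraic group $\Gamma$ act on a $k$-scheme of finite type, and let $\kappa$ be a morphism to it from a variety $V$.
Let $W$ be the closure of $\Gamma\kappa(V)$.
Call two points of $V$ equivalent if their images lie in one orbit.
A rational function on $V$ lies in $\kappa^*(k(W)^\Gamma)$ if and only if it is constant on the equivalence classes of some dense open subset.
These functions separate the classes on a dense open subset.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ros}, an invariant dense open $W^\circ\subseteq W$ has a geometric quotient.
The map $\kappa^{-1}(W^\circ)\to W^\circ/\Gamma$ is dominant and its fibres are the classes.
In characteristic zero, a function which is constant on the general fibres descends.
\end{proof}

For general $b\in B$, the {\it chain of length $\ell$} at $b$ is
$$X_b\xrightarrow{f}X_{g(b)}\xrightarrow{f}\cdots\xrightarrow{f}X_{g^\ell(b)}.$$
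An isomorphism of chains is a sequence of isomorphisms which commute with $f$ and preserve the classes of $L$.
Choose frames of the spaces $H^0(X_{g^i(b)},L)$ over a small open set $V\subseteq B$.
The graph of the chain in $(\PP^N)^{\ell+1}$ defines a morphism $\kappa$ from $V$ to a Hilbert scheme.
Two chains are isomorphic exactly when their images lie in one orbit of $\Gamma=\operatorname{PGL}_{N+1}^{\ell+1}$.
Lemma \ref{lem-ros} gives the field $\cM_\ell(B)\subseteq k(B)$ of moduli functions of level $\ell$.
Applied to the universal family, it gives the field $\cM_\ell(X)\subseteq k(X)$ of invariants of chains with a marked point of $X_b$.

These fields increase with $\ell$ inside finitely generated fields.
So they stabilize, at $\cM(B)\subseteq\cM(X)$ say.
As $g^*\cM_\ell(B)\subseteq\cM_{\ell+1}(B)$ and $f^*\cM_\ell(X)\subseteq\cM_{\ell+1}(X)$, they are stable under $g^*$ and $f^*$.
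We say that $f$ has {\it maximal variation} if $k(B)$ is finite over $\cM(B)$.

Fix an algebraic closure $\Omega$ of $k(B)$, and extend $\sigma$ to $\Omega$.
Then $f^*$ acts on the function field $\Omega(X)$ of $X_\Omega$.

\begin{lemma}\label{lem-pencil}
If $(f^s)^*u=\varphi u^{q^s}$ with $\varphi\in\Omega^*$ and $u\in\Omega(X)\setminus\Omega$, then $f$ has a monomial pencil.
\end{lemma}

\begin{proof}
Let $\Omega_1$ be the fixed field of the stabilizer of $\Omega^*u$ in $\Gal(\Omega/k(B))$.
By Hilbert's Theorem 90 we may rescale $u$ so that $u\in\Omega_1(X)$.
Put $\Omega_2:=k(B)\cdot\sigma^s(\Omega_1)$.
Then $(f^s)^*u\in\Omega_2(X)$.
As $\Omega(X)^*/\Omega^*$ is torsion free, $\Gal(\Omega/\Omega_2)$ fixes $\Omega^*u$.
So $\Omega_1\subseteq\Omega_2$, and equality holds by comparing degrees over $k(B)$.
Thus $\sigma^s(\Omega_1)\subseteq\Omega_1$ and $\varphi\in\Omega_1$.
Let $B'$ be the normalization of $B$ in $\Omega_1$.
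\end{proof}

\begin{proposition}\label{prop-maxvar}
If $f$ has no monomial pencil, then it has a factor of maximal variation.
\end{proposition}

\begin{proof}
Take a factor of least dimension.
The chosen extension of $\sigma$ restricts to the algebraic closure of its base field, and a function as in Lemma \ref{lem-pencil} pulls back from it to $X$.
So we may replace $f$ by this factor and assume that no such function exists.

The automorphism groups of the chains of length $\ell$ at the geometric generic point form a decreasing sequence of closed subgroups of $\operatorname{PGL}(H^0(X_\Omega,L))$.
Fix $\ell$ beyond which this sequence and the fields $\cM_\ell$ are constant, and call the group $G$.
Omitting the first term of a chain gives a homomorphism $G\to G^\sigma$ for which $f$ is equivariant.
Its kernel is finite because $f$ is finite.
Hence $G^0\to(G^0)^\sigma$ is an isogeny, and $f$ maps $G^0$-orbits onto orbits.

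{\bf Step 1.} {\it $G^0$ is a torus.}
Otherwise it contains a copy of $\mathbb{G}_a$; let $C$ be the closure of a nontrivial orbit of it.
Each $f^i$ maps this subgroup isomorphically, and so maps $C$ birationally onto another such orbit closure, of degree $q^i\deg C$.
But orbits of $\mathbb{G}_a$ in $\PP^N$ have degree at most $N$, a contradiction.

{\bf Step 2.} {\it $G^0$ has no dense orbit.}
Otherwise $X_\Omega$ is toric.
Then $f^*$ acts on the character lattice, which is the group of units of the open orbit modulo $\Omega^*$.
Let $P$ be the polytope of $L$.
The pullbacks of the eigensections of $L^\sigma$ are eigensections of $L^{\otimes q}$ without common zero.
So $f^*P$ is a translate of $qP$.
Thus $q^{-1}f^*$ preserves a polytope of full dimension and has finite order $s$.
Every nonconstant unit $u$ then satisfies $(f^s)^*u\in\Omega^*u^{q^s}$, which we have excluded.

{\bf Step 3.} {\it $G$ is finite.}
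Otherwise the general $G^0$-orbit has dimension $e$ with $0<e<r$.
Let $Z$ be the normalization of the closure, in the Chow variety, of the set of general orbit closures.
It is defined over $k(B)$ and carries the ample Chow class $\lambda$.
Let $Z'\to Z$ be a resolution on which the induced map $f_Z:Z\rto Z^\sigma$ is regular.
Let $\mathcal{W}\subseteq Z'\times X_\eta$ and $\mathcal{W}'\subseteq Z'\times X_\eta^\sigma$ be the families pulled back from $Z$ and $Z^\sigma$.
Their general members have the same degree, so $(\operatorname{id}\times f)_*[\mathcal{W}]=q^e[\mathcal{W}']$.
By the definition of Chow forms, $\lambda$ is the pushforward to $Z'$ of $L^{e+1}\cdot[\mathcal{W}]$, and similarly for $f_Z^*\lambda^\sigma$.
The projection formula gives
$$f_Z^*(q^e\lambda^\sigma)\sim q\,(q^e\lambda).$$
Since $Z$ is normal and $\lambda$ is ample, $f_Z$ is a finite morphism on $Z$.
So $(Z,q^e\lambda)$ is a factor of smaller dimension, a contradiction.

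{\bf Step 4.}
Let $X_0\to B_0$ be a model of $\cM(B)\subseteq\cM(X)$ made of the geometric quotients in Lemma \ref{lem-ros}, and let $\rho:B\rto B_0$ be the natural map.
For general $b$, let $G_b$ be the finite automorphism group of its chain.
The fibre of $X_0$ over $\rho(b)$ is the set of $G_b$-orbits in a dense open subset of $X_b$.
So $X_b/G_b$, with the norm of $L$, is a normal polarized model of this fibre.
An isomorphism of chains commutes with the maps to $X_0$.
Therefore this polarized model depends only on $\rho(b)$.

Restrict to a subvariety of $B$ which is generically finite over $B_0$, and pass to a Galois closure.
We obtain a polarized model of the generic fibre of $X_0\to B_0$ over a Galois extension of $k(B_0)$, equal to all its conjugates.
It descends, together with a power of its polarization, to a pair $(Z,L_0)$ over $k(B_0)$.

Over $k(B)$ we have $Z=X_\eta/G$, and $L_0$ pulls back to a power of $L$.
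By equivariance, $f$ induces a finite morphism $f_0:Z\to Z^\sigma$ over $k(B)$.
The bundles $f_0^*L_0^\sigma$ and $L_0^{\otimes q}$ have the same pullback to $X_\eta$, so they agree once $L_0$ is replaced by a power.
Now $f_0$ is defined over $k(B_0)$ as a rational map, and both properties descend along a field extension.
Thus $(Z,L_0)$ is a factor of dimension $r+\dim(B_0)$.
Minimality gives $\dim(B_0)=\dim(B)$.
\end{proof}

\section{Positivity of $K_{Y/S}$: Proof of Theorem \ref{main-pos}}

We write $\psi$ as a quotient of two differential polynomials in adjoint forms on the fibres, and measure these with $L^2$ norms.
The following is \cite[Theorem 1.2]{Ber}.

\begin{theorem}[Berndtsson]\label{thm-ber}
Let $p:\mathcal{Y}\to\mathcal{S}$ be a proper holomorphic submersion from a K\"ahler manifold, and $M$ a line bundle with a smooth semi-positive metric.
Then $p_*(K_{\mathcal{Y}/\mathcal{S}}\otimes M)$ is a vector bundle whose $L^2$ metric is semi-positive in the sense of Nakano, hence of Griffiths.
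\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-pos}]
Steps 1 and 2, which fix $c_1$ and $c_2$, do not involve $S,\tau,m$ or $Y$.

{\bf Step 1.} {\it Adjoint forms determine the chain.}
For general $b$, let $\mathcal{K}_b$ be the direct image of the canonical sheaf of a resolution of $X_b$, and put $E_a(b):=H^0(X_b,\mathcal{K}_b\otimes L^{\otimes a})$.
By the Grauert-Riemenschneider and Kawamata-Viehweg vanishing theorems and Castelnuovo-Mumford regularity, $\mathcal{K}_b\otimes L^{\otimes a}$ is globally generated for $a\ge r+1$.
So $E_a(b)$ defines a birational map for $a\ge r+2$.
Moreover
\begin{equation}\label{eq-L}
H^0(X_b,L)=\{\text{rational sections } v \text{ of } L : vE_{r+2}(b)\subseteq E_{r+3}(b)\}.
\end{equation}
Indeed, such a $v$ maps the nonzero torsion free sheaf $\mathcal{K}_b$ into $\mathcal{K}_b\otimes L$, and $X_b$ is normal.

Let $\nu=(i,a)$ range over $0\le i\le\ell$ and $a\in\{r+2,r+3\}$.
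Put $E_\nu(b):=E_a(g^i(b))$ and $n_\nu:=\dim E_\nu(b)$.
Let $T_b$ be the closure of the image of $X_b$ in $\prod_\nu\PP(E_\nu(b))$.
Suppose that a product of projective transformations carries $T_b$ to $T_{b'}$.
It induces birational maps between the terms of the two chains, commuting with $f$ and preserving both adjoint systems.
By \eqref{eq-L} they preserve $|L|$, so they form an isomorphism of chains.
Hence $\psi(b)=\psi(b')$, for $b,b'$ in a dense open set.

Fix $e\geq 1$ such that the general $T_b$ is cut out by forms of multidegree $(e,\dots,e)$.
Let $N$ be the dimension of the space of restrictions of all such forms to $T_b$.
A choice of bases of the $E_\nu(b)$ gives a point of a fixed Grassmannian of $N$-dimensional quotients, the {\it Hilbert point}.
Apply Lemma \ref{lem-ros} with $\Gamma=\prod\operatorname{GL}_{n_\nu}$.
We find forms $P,Q$ of the same positive degree in the Pl\"ucker coordinates such that, for general $b$, the equality $P=\psi(b)Q$ holds at every Hilbert point of $b$, and $Q\neq0$ at a general one.

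{\bf Step 2.} {\it Wronskians.}
Let $Z$ be a resolution of $X_b$.
Pulling back forms by $f^i$ embeds $E_{(i,a)}(b)$ in $H^0(Z,K_Z+aq^iL)$.
Let $\mathbf{s}$ be an element of
$$\mathbb{E}(b):=\bigoplus_\nu E_\nu(b)^{\oplus n_\nu}.$$
Let $s_0,\dots,s_r$ be its first $r+1$ entries of index $\nu=(0,r+2)$.
Put $z_j:=s_j/s_0$ and $J:=s_0^{r+1}dz_1\wedge\dots\wedge dz_r$.
Let $\mu_1,\mu_2,\dots$ be the monomials of multidegree $(e,\dots,e)$ in the entries of $\mathbf{s}$.
Given multi-indices $\gamma_1,\dots,\gamma_N$ of order less than $N$, put, for $I=\{i_1<\dots<i_N\}$,
$$w_I(\mathbf{s}):=(s_0J\mu_1)^{n}\det\Big(\partial_z^{\gamma_j}\frac{\mu_{i_l}}{\mu_1}\Big)_{1\le j,l\le N}.$$
In local coordinates and trivializations on $Z$, the determinant is a polynomial in the entries of $\mathbf{s}$ and their derivatives, divided by a bounded power of $s_0J\mu_1$.
Fix $n>0$ large enough to clear this denominator for all choices of the $\gamma_j$.
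Then $w_I$ is a universal homogeneous differential polynomial in $\mathbf{s}$.
Its value is a section of the $n$-th power of the line bundle of $s_0J\mu_1$.
So $P(w(\mathbf{s}))$ and $Q(w(\mathbf{s}))$ are sections of $c_1K_Z+c_2L$ for fixed integers $c_1,c_2>0$.

If $\mathbf{s}$ consists of bases, then at each point of $Z$ the vector $(w_I(\mathbf{s}))_I$ is a multiple of the Pl\"ucker vector of the Hilbert point.
By continuity,
\begin{equation}\label{eq-PQ}
P(w(\mathbf{s}))=\psi(b)\,Q(w(\mathbf{s}))\quad\text{for all }\mathbf{s}\in\mathbb{E}(b).
\end{equation}
For general $\mathbf{s}$, the $z_j$ are coordinates at a general point.
Any $N$ linearly independent functions have a nonzero generalized Wronskian with derivatives of order less than $N$.
So we can choose the $\gamma_j$ such that $Q(w(\mathbf{s}))\not\equiv0$ for general $b$ and $\mathbf{s}$.

{\bf Step 3.} {\it A plurisubharmonic weight.}
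Now take $S,\tau,m,Y$, and work over $\C$.
Put $L_m:=(f^m\circ u)^*L$, with the pullback of a Fubini-Study metric.
Let $S^\circ\subseteq S$ be a sufficiently small dense open set.
Over it, $p$ is smooth, $Y_t$ is a resolution of $X_{\tau(t)}$, and $L_m\cong(u^*L)^{\otimes q^m}$.

For $i\le\ell$, consider the family $X_{g^i(\tau(t))}$, $t\in S^\circ$.
Give $L$ on it the $q^{m-i}$-th root of the pullback of the Fubini-Study metric by $f^{m-i}$.
Apply Theorem \ref{thm-ber} to a simultaneous resolution.
It shows that the spaces $\mathbb{E}(\tau(t))$ form a Griffiths semi-positive bundle $\mathbb{E}$ on $S^\circ$.
By change of variables, the squared norm of an element of $E_{(i,a)}(\tau(t))$ is $q^{-ri}$ times the squared $L^2$ norm of its pullback to $Y_t$, for the metric induced by $L_m$.

Let $\Psi:=\psi\circ\pi\circ u$ and $\mathcal{N}:=\Psi^*\cO(-1)\subseteq\cO_Y^{\oplus2}$.
By \eqref{eq-PQ}, the pair $F:=(P(w),Q(w))$ is a nonzero holomorphic section over $p^{-1}(S^\circ)$ of
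$$p^*(\operatorname{Sym}^D\mathbb{E})^\vee\otimes K_{Y/S}^{\otimes c_1}\otimes(u^*L)^{\otimes c_2}\otimes\mathcal{N}$$
for some $D$.
The first factor is Griffiths semi-negative.
So, in local frames of the three line bundles, $\log\|F\|$ is plurisubharmonic.

{\bf Step 4.} {\it Extension.}
Let $Y^\circ$ be the open set on which $\Omega^1_{Y/S}/\mathrm{torsion}$ is locally free; its complement has codimension at least two.
On $Y^\circ$ this sheaf is the cotangent bundle of a regular foliation $\cF$ whose leaves lie in fibres of $p$.
Its determinant extends to a line bundle $K_\cF$ on $Y$.
The class $K_{Y/S}-K_\cF$ is effective, being that of the divisorial part of the torsion.
We regard $\log\|F\|$ as a weight on the $\Q$-line bundle
$$c_1K_\cF+c_2q^{-m}L_m+\mathcal{N}.$$

We claim that it is bounded above near every point of $Y^\circ$.
Take a relatively compact foliation chart $\Delta^r\times\Delta^{\dim(S)}$ with leaf coordinates $\zeta$, and frames of $L_m$ and $\mathcal{N}$ near its closure.
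A plaque which meets $p^{-1}(S^\circ)$ lies in one fibre $Y_t$.
On this plaque the frame of $L_m$ has a $q^m$-th root, which is a frame of $u^*L$.
Its norm lies between positive constants independent of the plaque.
Express the entries of a unit vector $\mathbf{s}\in\mathbb{E}(\tau(t))$ in terms of this frame and $d\zeta_1\wedge\dots\wedge d\zeta_r$.
They become holomorphic functions on $\Delta^r$ with uniformly bounded $L^2$ norms.
By Cauchy's estimates, their derivatives up to any fixed order are uniformly bounded on $\frac12\Delta^r$.
So are the differential polynomials $P(w(\mathbf{s}))$ and $Q(w(\mathbf{s}))$.
This proves the claim.

The weight therefore extends plurisubharmonically to $Y^\circ$, and then across the complement of codimension at least two.
So $c_1K_\cF+c_2q^{-m}L_m+\mathcal{N}$ is pseudo-effective.
Adding $c_1(K_{Y/S}-K_\cF)$ gives the theorem.
\end{proof}

\section{KSC in the Case of Maximal Variation}

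\begin{proposition}\label{prop-noslow}
Assume {\rm(V)}.
Let $f$ be fibrewise $q$-polarized of maximal variation over a cohomologically hyperbolic $g$ with $\delta_g<q$.
Then $f$ has no slow admissible orbit.
\end{proposition}

\begin{proof}
Suppose that $(x_n)$ is one, and fix $\delta_g<\beta<q$.
By Lemma \ref{lem-can} and \eqref{eq-up},
\begin{equation}\label{eq-slow}
h_X(x_{n+i})\le C\beta^ih_B(b_n)\quad\text{for all } i\geq 0.
\end{equation}
If $B$ is a point, then the orbit is finite by Northcott's theorem, which is absurd.
So $\dim(B)\ge1$ and $h_B(b_n)\to\infty$.

Choose moduli functions $\psi_1,\dots,\psi_d$, of a common level $\ell$, forming a transcendence basis of $k(B)$.
Fix $j\ge1$, and then $m\ge\ell$ with $q^{-m}\beta^{j+m}\le1$.
Take $S=B$, $\tau=g^j$, and $Y$ as in Theorem \ref{main-pos} for all the $\psi_a$.
The map $(f^j,\pi):X\rto Y$ is dominant.
So the pairs $(x_{n+j},b_n)$ which lie in a fixed small open set define a Zariski dense set of points $y_n\in Y$, all over one number field.
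By \eqref{eq-slow}, $h_Y(y_n)\le C_jh_B(b_n)$ for some $C_j$.

Let $\varepsilon:=1/C_j$.
For $y_n$ outside a proper closed subset, (V) gives $h_{K_Y}(y_n)\le h_B(b_n)+O(1)$, and Theorem \ref{main-pos} gives
$$h(\psi_a(b_{n+j}))\le c_1\big(h_{K_Y}(y_n)-h_{K_B}(b_n)\big)+c_2q^{-m}h_X(x_{n+j+m})+h_B(b_n)+O(1).$$
By \eqref{eq-slow} and the choice of $m$, the right side is at most $C'h_B(b_n)$ for large $n$, with $C'$ independent of $j$.
The map $(\psi_1,\dots,\psi_d)$ is generically finite.
So there is $C''$ such that, for every $j$,
$$h_B(b_{n+j})\le C''h_B(b_n)\quad\text{for infinitely many } n.$$
This contradicts Lemma \ref{lem-growth}.
\end{proof}

\section{KSC for Monomial Pencils}\label{sec-mon}

The chains of $(b,y)\mapsto(g(b),\varphi(b)y^q)$ have no moduli.
Multiple fibres take their place.

For a divisorial valuation $E$, write $\ord_E\circ g^*=e_E\ord_{g_*E}$.
The map $g_*$ is finite-to-one.
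Being quasi-finite in codimension one is inherited by iterates.
It is inherited by lifts to finite covers: take all extensions of the members of $\cD$.
It is also inherited by quotients $B\to B_0$: take the nontrivial restrictions of the members of $\cD$.
Indeed these are divisorial, only finitely many prime divisors of $B$ have image of codimension at least two, and every prime divisor of $B_0$ is dominated by one of $B$.

\begin{proposition}\label{prop-mon}
Assume {\rm(V)}.
Let $g$ be cohomologically hyperbolic and quasi-finite in codimension one, with $\delta_g<q$, and let $\varphi\in k(B)^*$.
Then the map $(b,y)\mapsto(g(b),\varphi(b)y^q)$ of $B\times\PP^1$ has no slow admissible orbit.
\end{proposition}

\begin{proof}
We use induction on $d:=\dim(B)$.
Suppose that $(b_n,y_n)$ is slow and admissible.
By Lemma \ref{lem-can}, $h(y_n)\le Ch_B(b_n)$, so $d\ge1$ by Northcott's theorem.
Fix $\delta_g<\beta<q$.
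Choose the smooth model $B$ so that every member of $\cD$ is a divisor on it.
Let $\partial$ be the sum of the finitely many other prime divisors.

{\bf Step 1.} {\it An infinite divisor.}
For each $v\in k(B)^*$, the zeros and poles of $(g^i)^*v$ have total degree $O(\beta^i)$.
So, for prime divisors $E$ of $B$, the numbers
$$\theta_E:=\sum_{i\ge0}q^{-i-1}\ord_E((g^i)^*\varphi)$$
satisfy $\sum|\theta_E|\deg E<\infty$, and $\sum\theta_EE$ is numerically trivial.
For $E\in\cD$,
\begin{equation}\label{eq-theta}
q\theta_E=\ord_E\varphi+e_E\theta_{g_*E}.
\end{equation}
If $E\in\cD$ and $\theta_E\ne0$, define its depth as the least $i$ such that $g_*^iE$ occurs in $\dv\varphi$.
Only finitely many $E$ have a given depth.
Let $\Sigma$ be the set of those of depth at least $a$.
Take $a$ so large that $|\theta_E|<1/2$ on $\Sigma$, and that $\Sigma$ contains no $g_*E$ with $E\in\cD$ and $\ord_E\varphi\neq0$.
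Preimages under $g_*$ will be taken in $\cD$.
By \eqref{eq-theta}, $g_*^{-1}\Sigma\subseteq\Sigma$.

For a finite set $T\subseteq\Sigma$, let $V_T$ be the complement in $B$ of $\partial$ and the members of $T$.
The logarithmic $l$-canonical forms of $V_T$ are the rational $l$-canonical forms with a pole of order at most $l$ along every divisorial valuation, and no pole along $\cD\setminus T$.
We have
$$\ord_E(g^*\omega)+l=e_E(\ord_{g_*E}\omega+l).$$
So $g^*$ maps the logarithmic forms of $V_T$ to those of $V_{g_*^{-1}T}$.

{\bf Step 2.} {\it No $V_T$ is of log general type.}
Suppose that the logarithmic $l$-canonical forms of $V_T$ define a generically finite map $\Phi$.
Fix $j\ge1$ and put $T_j:=g_*^{-j}T\subseteq\Sigma$.
Let $\mu:S\to B$ be a log resolution of the boundary of $V_{T_j}$, with reduced exceptional divisor $\Exc$.
Let $D$ be the sum of the strict transforms of the members of $T_j$.

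Put $\varphi_m:=\prod_{i<m}((g^i)^*\varphi)^{q^{m-1-i}}$.
Then $y_{n+m}=\varphi_m(b_n)y_n^{q^m}$ and $q^{-m}\ord_E\varphi_m\to\theta_E$.
Choose $t\ge1$, and then $m$, such that $t(\beta/q)^m\le1$ and
$$1/t<|q^{-m}\ord_E\varphi_m|<1/2\quad\text{for all }E\in T_j.$$
Let $Y\to S\times\PP^1$ be a smooth model on which $\varphi_my^{q^m}$ is a morphism to $\PP^1$.
Let $Z$ be the sum of its divisor of zeros and its divisor of poles, and $p:Y\to S$ the projection.
Represent $K_{Y/S}$ by the divisor of the section $dy/y$.
We claim that
\begin{equation}\label{eq-eff}
K_{Y/S}+tq^{-m}Z-\tfrac12p^*D\ge0.
\end{equation}

Along the sections $y=0,\infty$ the coefficient is $t-1$, and along the other horizontal divisors it is zero.
Let $R$ be a vertical prime divisor.
Take regular parameters $z_1,\dots,z_c$ at the generic point of $p(R)$, adapted to $D$, and put $A:=\sum\ord_Rz_i\ge\ord_Rp^*D$.
A wedge product of logarithmic differentials has at most simple poles.
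Hence $R$ has coefficient at least $A-1$ in $K_{Y/S}$.
This suffices if $A\ge2$ or $p(R)\not\subseteq D$.
In the remaining case $\ord_R$ restricts to $\ord_E$ for some $E\in T_j$.
The coefficient of $R$ in $tq^{-m}Z$ is then $t\,|\ord_Ry+q^{-m}\ord_E\varphi_m|>1$, because $\ord_Ry$ is an integer.
This proves \eqref{eq-eff}.

Now apply (V) on $Y$ as in Proposition \ref{prop-noslow}.
Since $tq^{-m}h(y_{n+m})\le Ch_B(b_n)$, we get, for infinitely many $n$,
$$h_{2K_S+D}(b_n)\le C'h_B(b_n),$$
with $C'$ independent of $j$.
As $\Exc\le K_S-\mu^*K_B$, the log canonical divisor of $V_{T_j}$ on $S$ is at most $2K_S+D+\mu^*(\partial-K_B)$.
By Step 1, $\Phi\circ g^j$ is given by sections of $l$ times this divisor.
Thus $h_B(b_{n+j})\le C''h_B(b_n)$ for infinitely many $n$, with $C''$ independent of $j$.
This contradicts Lemma \ref{lem-growth}.

{\bf Step 3.} {\it A quotient of the base.}
Let $\cU:=\bigcup_T\cO(V_T)^*$, so that $g^*\cU\subseteq\cU$.
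We construct a $g^*$-stable, relatively algebraically closed subfield $F_0\subsetneq k(B)$ such that $\cU/(\cU\cap F_0)$ has finite rank.

If no $V_T$ has a nonzero logarithmic pluricanonical form, then $k(\cU)$ has transcendence degree less than $d$; let $F_0$ be its algebraic closure in $k(B)$.
Otherwise let $F_0$ be the function field of the base of the logarithmic Iitaka fibration of $V_T$.
It is independent of $T$ for large $T$, stable by Step 1, and proper by Step 2.
The geometric generic fibre has logarithmic Kodaira dimension zero \cite{Iit}.
By Kawamata's theorem \cite{Kaw} its quasi-Albanese map is dominant, so its units have rank at most $d$ modulo constants.

Write $F_0=k(B_0)$.
After enlarging $\partial$ by blowing up, we may assume that $B\to B_0$ is a morphism.
Only finitely many horizontal prime divisors occur in divisors of elements of $\cU$.
Also, only finitely many members of $\Sigma$ occur in no such divisor.
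Indeed, let $K$ be a number field of definition of $B,g,\varphi,\partial$.
The sums of their Galois orbits are linearly independent in $\Pic(B_K)$, which is finitely generated.
Hence $\theta_E=0$ for all but finitely many horizontal $E$.

{\bf Step 4.} {\it Descent of $\varphi$.}
Let $\mathbb{D}$ be the $\Q$-vector space with basis the horizontal members of $\cD$, with the action $(g^*D)_E=e_ED_{g_*E}$.
For a function $v$, let $\dv_hv\in\mathbb{D}$ be the corresponding part of its divisor.
The $\theta_E$ define $\theta\in\mathbb{D}\otimes\R$, and $(q-g^*)\theta=\dv_h\varphi$ by \eqref{eq-theta}.
The operator $q-g^*$ is injective, since each coefficient of $(g^*)^iD$ is $O(\beta^i)$.
Therefore $\theta\in\mathbb{D}$.

By Step 1, the numerical class of $\theta$ lies in the real span, hence in the rational span, of the classes of vertical divisors and components of $\partial$.
So the class of $\theta$ in $\mathbb{D}/\Q\dv_h(k(B)^*)$ lies in the image of $\Pic^0(B)_\Q$.
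The map from $\Pic^0(B)_\Q$ is $g^*$-equivariant, as $g$ induces a morphism of the Albanese variety.
Now $\Pic^0(B)$ is killed by the characteristic polynomial of $g^*$ on $H^1(B,\Z)$.
If $g^*\omega=\lambda\omega$ for a nonzero holomorphic $1$-form, comparing $\sqrt{-1}\,\omega\wedge\bar\omega$ with a K\"ahler form gives $|\lambda|^2\le\delta_g$.
So $q$ is not a root of this polynomial, and the class of $\theta$ vanishes.
Thus $N\theta=\dv_hv$ for some $N\ge1$ and $v\in k(B)^*$, and
$$\varphi':=\varphi^N\cdot g^*v/v^q$$
satisfies $\dv_h\varphi'=0$.

The group $\ker(\dv_h)/F_0^*$ is a lattice, embedded by the orders along the horizontal components of $\partial$.
On it $q-g^*$ is again injective by the growth bound, so has finite cokernel.
After changing $N$ and $v$, we may therefore assume $\varphi'\in F_0^*$.
The numbers $y_n':=y_n^Nv(b_n)$ satisfy $y'_{n+1}=\varphi'(b_n)(y_n')^q$ and have height $O(\beta^n)$.
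With the images of the $b_n$, they form a slow admissible orbit on $B_0\times\PP^1$.
This contradicts the induction hypothesis.
\end{proof}

\section{Proofs of Theorem \ref{main} and its Corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
The orbit of $x$ is eventually admissible.
By Lemma \ref{lem-can}, it suffices to show that it is not slow. Suppose that it is.

Assume first that $f$ has no monomial pencil.
By Proposition \ref{prop-maxvar} and Lemma \ref{lem-factor}, a factor of maximal variation has a slow admissible orbit.
Its base map is cohomologically hyperbolic, of dynamical degree less than $q$.
This contradicts Proposition \ref{prop-noslow}.

Assume next that $f$ has a monomial pencil, so that $g$ is quasi-finite in codimension one.
Take $B'$ normal.
The lift $g'$ of $g^s$ is regular over the domain of $g^s$.
It is cohomologically hyperbolic and quasi-finite in codimension one, and $\delta_{g'}<q^s$.
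A Zariski dense subsequence $(x_{sn+i})_n$ lifts to a slow admissible orbit on the main component of $X\times_BB'$.
The function $u$ exhibits $(b,y)\mapsto(g'(b),\varphi(b)y^{q^s})$ as a factor.
Lemma \ref{lem-factor} now contradicts Proposition \ref{prop-mon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-etale}]
In both cases $g$ is quasi-finite in codimension one.
The projection of a dense orbit of $f$ is eventually a dense orbit of $g$.
It is generic.
For a curve this is clear.
For an \'etale endomorphism, the times of return to a subvariety form a finite union of arithmetic progressions \cite{BGT}; as the orbit along each infinite progression is again dense, only finite ones can occur for a proper subvariety.
If $q>\delta_g$, apply Theorem \ref{main}.
Otherwise $\delta_f=\delta_g$, so KSC for $g$ gives the lower bound and \eqref{eq-up} for $f$ gives the upper bound.
\end{proof}

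\begin{proof}[Proof of Corollary \ref{cor-mds}]
The map $L\mapsto f^*L^\sigma$ is a linear automorphism of the nef cone of $X_\eta$.
So some iterate $f^s$ fixes every extremal ray, with positive integral eigenvalues.
The largest one, $q$, is the first relative dynamical degree of $f^s$.
As $\delta_f>\delta_g$, the product formula gives $q=\delta_f^s>\delta_g^s$.
Take a semi-ample $L$ on the corresponding ray with $(f^s)^*L\sim qL$.
Its ample model defines a fibrewise $q$-polarized quotient of $f^s$ over $g^s$, and the quotient map is regular over a dense open subset of $B$.
Each $(x_{sn+i})_n$ is Zariski dense.
Theorem \ref{main}, applied to its image, gives $h_X(x_{sn+i})\ge cq^n$ with $c>0$.
Together with \eqref{eq-up}, this proves $\alpha_f(x)=\delta_f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tri}]
Let $F_i:=(f_1,\dots,f_i)$, and let $F_0$ be the identity of a point.
Then $F_i$ is fibrewise $q_i$-polarized over $F_{i-1}$.
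By the product formula, $\lambda_p(F_i)$ is the product of the $p$ largest of $q_1,\dots,q_i$.
So every $F_i$ is cohomologically hyperbolic.
The maps $F_0$ and $F_1$ are morphisms.
For $i\ge3$, $F_i$ has no monomial pencil over $F_{i-1}$, since the zeros and poles of $u$ would be totally ramified points of $f_i$.
The first assertion follows by induction on $i$: use Theorem \ref{main} if $q_i>\delta_{F_{i-1}}$, and the projection to the base otherwise.

Suppose $q_1<\dots<q_N$, and let $(x_n)$ be a dense orbit of $F_i$.
By induction its projection $(b_n)$ is generic.
So $h_X(x_n)\ge cq_i^n$ by Theorem \ref{main}, while $h_B(b_n)=o(q_i^n)$.
Over a dense open subset of the base, the points of any given hypersurface satisfy $h_X\le Ch_B\circ\pi$.
Hence each hypersurface contains only finitely many $x_n$, and the orbit is generic.
\end{proof}

\end{document}
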